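\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bU}{\mathbf U}
\newcommand{\bp}{\mathbf p}
\newcommand{\W}{\mathcal W_c}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Entire solutions originating from a Fisher-KPP front]
{Classification of the Entire Solutions of the Diffusive Lotka-Volterra System that Originate from a Fisher-KPP Front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the competition system
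\[
u_t=u_{xx}+u(1-u-av),\qquad v_t=dv_{xx}+rv(1-v-bu),\qquad x\in\R,
\]
with positive coefficients and $b\neq1$. For each Fisher-KPP front $\Phi_c$, $c\ge2$, we find all nonnegative entire solutions that converge uniformly to $(\Phi_c(x-ct),0)$ as $t\to-\infty$. They correspond bijectively to pairs of finite measures on two explicit intervals. The solutions of Lam, Salako and Wu are those given by a single point mass. In all monostable cases we determine the stacked fronts into which each solution evolves as $t\to+\infty$. In the bistable case we prove convergence to the bistable wave when $v$ is the faster species, and we show that solutions can oscillate forever when the two species are equally fast.
\end{abstract}
\maketitle

\section{Introduction}

A classical model for two species that diffuse on the line and compete with each other is
\begin{equation}\label{LV}
\begin{cases}
u_t=u_{xx}+u(1-u-av),\\
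v_t=dv_{xx}+rv(1-v-bu),
\end{cases}
\end{equation}
with $a,b,d,r>0$. Solutions $\bu=(u,v)$ are always classical, bounded and nonnegative. A solution is \emph{entire} if it is defined for all $(t,x)\in\R^2$; comparison with the logistic equation then gives $u,v\le1$. Put $\be_1=(1,0)$, $\be_2=(0,1)$ and, if $ab\ne1$, $\be_*=(\frac{1-a}{1-ab},\frac{1-b}{1-ab})$. Positive solutions of the kinetic system behave as follows.
\begin{enumerate}
\item[\bf(1)] If $a,b<1$, they converge to $\be_*$.
\item[\bf(2)] If $a,b>1$, the limit depends on the initial value, both $\be_1$ and $\be_2$ being stable.
\item[\bf(3)] If $a<1<b$, they converge to $\be_1$.
\item[\bf(4)] If $b<1<a$, they converge to $\be_2$.
\end{enumerate}
In the monostable cases (1), (3), (4) we denote the limit by $\bk=(k_1,k_2)$.

When both species invade empty space, solutions of the Cauchy problem split into fronts of different speeds. This was shown by Carr\`ere \cite{Ca} and Peng, Wu and Zhou \cite{PWZ} in case (2), by Girardin and Lam \cite{GL} in case (3), and by Liu, Liu and Lam \cite{LLL1,LLL2} in case (1). Lam, Salako and Wu \cite{LSW} constructed entire solutions that behave in this way as $t\to+\infty$ and reduce to a front of the species $u$ alone as $t\to-\infty$. Our purpose is to find every entire solution with this past, and then to follow it forward in time.

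\subsection*{Statement of Main Results}
We also write $(u_1,u_2)=(u,v)$, and we set
\[
(d_1,r_1,a_1,b_1)=(1,1,a,1),\qquad (d_2,r_2,a_2,b_2)=(d,r,b,b).
\]
Throughout, $\{i,j\}=\{1,2\}$. The system preserves the order $\le_K$, where $(u,v)\le_K(\tilde u,\tilde v)$ means $u\le\tilde u$ and $v\ge\tilde v$.

Fix $c\ge2$ and a decreasing solution $\Phi=\Phi_c$ of
\[
\Phi''+c\Phi'+\Phi(1-\Phi)=0,\qquad \Phi(-\infty)=1,\quad\Phi(\infty)=0.
\]
Both limits are approached exponentially. Put $\tau_c=\frac12(c-\sqrt{c^2-4})$. We use two known facts about traveling waves of \eqref{LV}.
\begin{itemize}
\item[(W1)] \cite{LLW,LWL} Let $a_i<1$ and $a_j\ne1$. There is a speed $c_i^*\in[2\sqrt{d_ir_i(1-a_i)},2\sqrt{d_ir_i}]$ and a wave $(\varphi_1,\varphi_2)(x-c_i^*t)$ with $\varphi_i'<0<\varphi_j'$ that connects $\bk$ at $-\infty$ to $\be_j$ at $+\infty$. If initially $u_j\equiv1$ and $u_i\in[0,1)$ is nontrivial with compact support, then $\bu\to\bk$ uniformly on $|x|\le\rho t$ for each $\rho<c_i^*$.
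\item[(W2)] \cite{Ga,Ka} If $a,b>1$, there is a wave $\bU(x-C_{uv}t)$ with $U_1'<0<U_2'$ that connects $\be_1$ at $-\infty$ to $\be_2$ at $+\infty$.
\end{itemize}

Entire solutions of \eqref{LV} built from finitely many fronts appear in \cite{GW,MT,WL}. The family in \cite{LSW} also has finitely many parameters; see the recent survey \cite{LWY}. For the scalar Fisher-KPP equation, Hamel and Nadirashvili \cite{HN} introduced the parametrization of entire solutions by measures, and Guo, Wang and Zhou \cite{GWZ} proved their conjecture that these solutions are dense. We borrow from this scalar theory the idea of attaching to a solution a positive solution of a linear equation. For the system, each species lives in an environment that is itself unknown, and the convergence as $t\to-\infty$ may be arbitrarily slow.

Let $\W$ be the set of entire solutions of \eqref{LV} such that
\[
\lim_{t\to-\infty}\big(\|u(t,\cdot)-\Phi(\cdot-ct)\|_\infty+\|v(t,\cdot)\|_\infty\big)=0 .
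\]
With $\xi=x-ct$, define
\begin{gather*}
L_i=d_i\partial_{\xi\xi}+c\partial_\xi+r_i(1-b_i\Phi(\xi)),\qquad
g_i(\lambda)=d_i\lambda^2-c\lambda+r_i,\\
\delta_i(\lambda)=\frac{\sqrt{(c-2d_i\lambda)^2+4d_ir_ib_i}-c}{2d_i},\qquad
\Lambda_i=\Big\{\lambda\in\Big[0,\frac c{2d_i}\Big]:\ g_i(\lambda)>0,\ g_i(\lambda)\ge r_i(1-b_i)\Big\}.
\end{gather*}
Thus $\Lambda_1=[0,\tau_c)$, and $g_i\ge r_i(1-b_i)$ is equivalent to $\delta_i\ge0$. For $\lambda\in\overline{\Lambda_i}$ let $\psi_{i,\lambda}$ be the bounded positive solution of $L_i\psi=g_i(\lambda)\psi$ with $\psi(0)=1$ (Lemma \ref{l:psi}). Let $\M$ be the set of pairs $m=(m_1,m_2)$ of finite nonnegative Borel measures on $\Lambda_1$ and $\Lambda_2$, with the total variation distance. For $m\in\M$ put
\[
h_i(t,\xi)=\int_{\Lambda_i}e^{g_i(\lambda)t}\psi_{i,\lambda}(\xi)\,m_i(d\lambda),\qquad H_1=\Phi+h_1,\qquad H_2=h_2 .
\]

\begin{theorem}[Classification]\label{T1}
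Let $a,b,d,r>0$, $b\ne1$ and $c\ge2$. For each $m\in\M$ there is exactly one entire solution $\bu^m$ such that
\begin{equation}\label{past}
u_i(t,\xi+ct)=(1+o(1))H_i(t,\xi)\quad\text{as }t\to-\infty,\text{ uniformly in }\xi\in\R,\quad i=1,2.
\end{equation}
The map $m\mapsto\bu^m$ is a bijection from $\M$ onto $\W$. Moreover:
\begin{enumerate}
\item[(i)] $\bu^m(t+s,x+cs)$ is the solution associated with $(e^{sg_1}m_1,e^{sg_2}m_2)$;
\item[(ii)] if $m_1\le\tilde m_1$ and $m_2\ge\tilde m_2$, then $\bu^m\le_K\bu^{\tilde m}$;
\item[(iii)] for each $t$, the map $m\mapsto\bu^m(t,\cdot)\in L^\infty(\R)^2$ is locally Lipschitz.
\end{enumerate}
\end{theorem}

We turn to $t\to+\infty$. Suppose $m_2\ne0$, since otherwise $v\equiv0$. Set
\[
\lambda_1=\inf(\supp m_1\cup\{\tau_c\}),\qquad \lambda_2=\inf\supp m_2,\qquad \lambda_-=\delta_2(\sup\supp m_2),
\]
and
\[
\Sigma_i(\lambda,\beta)=\inf_{0<\nu\le\lambda}\Big(d_i\nu+\frac{r_i\beta}\nu\Big),\qquad \Sigma_i(0,\beta)=\infty,\qquad\sigma_i=\Sigma_i(\lambda_i,1).
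\]
Points of $\Lambda_i$ satisfy $r_i>c\lambda-d_i\lambda^2\ge d_i\lambda^2$. Hence $\sigma_i=d_i\lambda_i+r_i/\lambda_i$, $\sigma_1\ge c$ and $\sigma_2>c$. If $a_i<1$, define
\begin{equation}\label{ci}
c_i=\begin{cases}\sigma_i&\text{if }\sigma_i\ge\sigma_j,\\
\max\{c_i^*,\Sigma_i(\hat\lambda_i,1-a_i)\}&\text{if }\sigma_i<\sigma_j,\end{cases}
\qquad
\hat\lambda_i=\frac{\sigma_j-\sqrt{(\sigma_j-2d_i\lambda_i)^2+4d_ir_ia_i}}{2d_i},
\end{equation}
where $\hat\lambda_i=\lambda_i$ if $\sigma_j=\infty$. If $b<1$, define $c_-=\max\{c_2^*,\Sigma_2(\lambda_-,1-b)\}$.

We say that a state $\be$ \emph{occupies} an interval $J\subset[-\infty,\infty]$ if $\bu(t,x)\to\be$ as $t\to\infty$, uniformly for $x/t$ in any compact subset of $J$. An interval below is empty unless its left endpoint is smaller than its right one.

\begin{theorem}[Stacked fronts]\label{T2}
Let $a\ne1$, $b\ne1$, $m_2\ne0$ and $\bu=\bu^m$. Then $(0,0)$ occupies $(\max\{\sigma_1,\sigma_2\},\infty]$, and the following hold.
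\begin{enumerate}
\item If $a,b<1$, then $\be_*$ occupies $(-c_-,\min\{c_1,c_2\})$, $\be_2$ occupies $(c_1,c_2)$, and $\be_1$ occupies $[-\infty,-c_-)$ and $(c_2,c_1)$.
\item If $a,b>1$, then $\be_1$ occupies $[-\infty,C_{uv})$. If $\sigma_1>\sigma_2$, it also occupies $(-C_{uv},\sigma_1)$. If $\sigma_1<\sigma_2$, there is $h\in\R$ such that
\[
\lim_{t\to\infty}\sup_{x\le\rho t}|\bu(t,x)-\bU(x-C_{uv}t-h)|=0\quad\text{for all }\rho<\sigma_2 .
\]
\item If $a<1<b$, then $\be_1$ occupies $[-\infty,c_1)$ and $\be_2$ occupies $(c_1,\sigma_2)$.
\item If $b<1<a$, then $\be_2$ occupies $(-c_-,c_2)$, and $\be_1$ occupies $[-\infty,-c_-)$ and $(c_2,\sigma_1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Leading front]\label{T3}
Let $b\ne1$, $m_2\ne0$, $\bu=\bu^m$ and $\sigma_j<\rho<\sigma_i<\infty$. Let $\Psi$ be the front of $w_t=d_iw_{xx}+r_iw(1-w)$ with speed $\sigma_i$ and $\Psi(z)\sim e^{-\lambda_iz}$ at $+\infty$. For large $t$ there is a unique $X(t)>\rho t$ with $H_i(t,X(t)-ct)=1$. It satisfies $X(t)/t\to\sigma_i$ and
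\[
\lim_{t\to\infty}\sup_{x\ge\rho t}|\bu(t,x)-\Psi(x-X(t))\,\be_i|=0 .
\]
\end{theorem}

The last theorem explains why $b=1$ is excluded from Theorem \ref{T1}, and why Theorem \ref{T2}(2) says so little when $\sigma_1=\sigma_2$.

\begin{theorem}[Borderline cases]\label{T4}\mbox{}
\begin{enumerate}
\item[(i)] If $b=1<a$ and $c\ge2\max\{1,\sqrt{dr}\}$, there is $m\in\M$ for which no entire solution satisfies \eqref{past}.
\item[(ii)] If $a,b>1$, then for every sufficiently large $\sigma$ there is $m\in\M$ with $\sigma_1=\sigma_2=\sigma$ such that, for every $\rho\in(|C_{uv}|,\sigma)$, both $\be_1$ and $\be_2$ are limit points of $\bu^m(t,\rho t)$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions of \cite[Theorem 1.1]{LSW} are those for which $m_1=0$ and $m_2$ is a point mass in the interior of $\Lambda_2$. A point mass with $\delta_2(\lambda)=0$ gives \cite[Theorem 1.3]{LSW} in case (1) and, after the species are exchanged, \cite[Theorem 1.4]{LSW} in case (4). Even among point masses there is new behavior. If $\lambda=c/(2d)$ belongs to $\Lambda_2$, then $\psi_{2,\lambda}$ is asymptotic to a multiple of $\xi e^{-\lambda\xi}$ at $+\infty$. For a point mass there and $m_1=0$, Theorem \ref{T3} gives $X(t)=\sigma_2t+\lambda^{-1}\log t+\mathrm{const}+o(1)$.
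\end{remark}

\begin{remark}
The speed formulas are those found for the Cauchy problem in \cite{GL,LLL1,LLL2}, following \cite{HS}. We prove Theorem \ref{T2} directly because our tails are exponential only on a logarithmic scale and our speeds may be infinite. We do not study the profiles of the inner monostable fronts. In case (2) with $\sigma_1>\sigma_2$, we do not determine the behavior for $C_{uv}\le x/t\le-C_{uv}$; this range is empty if $C_{uv}>0$.
\end{remark}

Section \ref{s2} treats the operators $L_i$. Theorem \ref{T1} is proved in Section \ref{s3} and Theorem \ref{T2} in Section \ref{s4}. Sections \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{T3} and \ref{T4}.

\section{Study of the linear problem}\label{s2}

For $t\le0$ we use the weights
\[
\omega_\gamma(t,\xi)=e^{\gamma t}+e^{-\gamma|\xi|},\qquad\omega=\omega_\alpha,\qquad\text{so that }\omega_{2\alpha}\le\omega^2\le2\omega .
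\]
Here $\alpha>0$ is a small constant that depends only on $a,b,c,d,r$. In this section we fix $i$, write $L,g,\delta,\Lambda,\psi_\lambda$ without the index, and put $M=r_ib_i/d_i$.

\begin{lemma}\label{l:psi}
For each real $\lambda\le c/(2d_i)$, the equation $L\psi=g(\lambda)\psi$ has a positive solution $\psi_\lambda$, continuous in $\lambda$, such that $\psi_\lambda(0)=1$ and, locally uniformly in $\lambda$,
\begin{equation}\label{psi}
\begin{gathered}
e^{\delta(\lambda)\xi}\le\psi_\lambda\le Ce^{\delta(\lambda)\xi}\quad(\xi\le0),\qquad
e^{-\lambda\xi}\le\psi_\lambda\le e^{-\lambda\xi+C\sqrt\xi}\quad(\xi\ge0),\\
\psi_\lambda'/\psi_\lambda\to-\lambda\quad\text{as }\xi\to\infty .
\end{gathered}
\end{equation}
Positive solutions that are not multiples of $\psi_\lambda$ tend to $\infty$ at $-\infty$. Uniformly for $\lambda\in\overline\Lambda$ we have $\psi_\lambda\le C$ and, if $b\ne1$ and $t\le0$,
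\begin{equation}\label{mode}
e^{g(\lambda)t}\psi_\lambda(\xi)\le C\omega_{2\alpha}(t,\xi)\qquad\text{for }\xi\ge0\text{ if }i=1,\quad\text{for }\xi\in\R\text{ if }i=2.
\end{equation}
\end{lemma}

\begin{proof}
Let $k=c/(2d_i)-\lambda$ and $\kappa=\sqrt{k^2+M}$. The function $y=e^{c\xi/(2d_i)}\psi$ solves $y''=(k^2+M\Phi)y$. Since $1-\Phi$ is integrable at $-\infty$, there is a solution with $(y,y')\sim(1,\kappa)e^{\kappa\xi}$ there, continuous in $k$, and independent solutions grow like $e^{-\kappa\xi}$. The decaying solution is convex and increasing, and it defines $\psi_\lambda$.

Put $P=y'/y$, $Q=P-k$ and $\tilde Q=\kappa-P$. Then $\psi_\lambda'/\psi_\lambda=-\lambda+Q=\delta(\lambda)-\tilde Q$, and
\[
Q'=M\Phi-Q^2-2kQ,\qquad \tilde Q'=M(1-\Phi)-(\kappa+P)\tilde Q,\qquad\tilde Q(-\infty)=0 .
\]
Hence $\tilde Q>0$ and $0<Q\le\sqrt M$, and $Q\to0$ at $+\infty$ uniformly in $k$. Integration gives
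\[
\kappa\int_{-\infty}^0\tilde Q\le M\int_{-\infty}^0(1-\Phi),\qquad \int_0^\infty(Q^2+2kQ)\le \sqrt M+M\int_0^\infty\Phi .
\]
Thus $\int_0^\xi Q\le C\min\{\sqrt\xi,1/k\}$, which proves \eqref{psi}. Treating $\lambda\le c/(4d_i)$ and $\lambda\ge c/(4d_i)$ separately, we also get $\psi_\lambda\le Ce^{-\lambda\xi/2}$ for $\xi\ge0$ and $\lambda\ge0$. Since $\delta\ge0$ on $\overline\Lambda$, it follows that $\psi_\lambda\le C$ there.

If $\lambda\in\overline\Lambda$ and $g(\lambda)=0$, then $\lambda>0$. If also $i=2$, then $b>1$ and so $\delta(\lambda)>0$. By compactness, for small $\alpha$ each $\lambda\in\overline\Lambda$ with $g(\lambda)<2\alpha$ has $\lambda\ge4\alpha$ and, if $i=2$, $\delta(\lambda)\ge2\alpha$. This gives \eqref{mode}.
\end{proof}

In particular $\Phi=\Phi(0)\psi_{1,\tau_c}$.

\begin{lemma}\label{l:rep}
Every bounded nonnegative solution of $H_t=LH$ on $(-\infty,T)\times\R$ has the form $H=\int e^{g(\lambda)t}\psi_\lambda\,\bar m(d\lambda)$ for a unique finite nonnegative measure $\bar m$ on $\overline\Lambda$.
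\end{lemma}

\begin{proof}
We use the representation theorem for uniformly parabolic equations with bounded, H\"older continuous, time-independent coefficients \cite{KT,Pi}. It states that every nonnegative solution on $(-\infty,T)\times\R$ is an integral, with respect to a nonnegative measure, of solutions $e^{\mu t}\psi(\xi)$ with $\psi>0$, $\psi(0)=1$ and $L\psi=\mu\psi$.

If $\mu<r_i-c^2/(4d_i)$, all solutions of $L\psi=\mu\psi$ oscillate at $+\infty$. So $\mu=g(\lambda)$ for a unique $\lambda\le c/(2d_i)$. Since $H$ is bounded, Fatou's lemma shows that no mass lies on solutions tending to $\infty$ as $t\to-\infty$, as $\xi\to-\infty$, or as $\xi\to\infty$. By Lemma \ref{l:psi}, this leaves only $\psi=\psi_\lambda$ with $g(\lambda),\delta(\lambda),\lambda\ge0$, that is, $\lambda\in\overline\Lambda$. The identity $H(t,0)=\int e^{gt}d\bar m$ shows that $\bar m$ is finite. It also determines $\bar m$, because $g$ is injective on $\overline\Lambda$.
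\end{proof}

The next lemma is our main tool. It says that a potential of size $\ep\omega$ changes positive solutions by a factor $1+O(\ep)$, however long it acts. The bridge-potential criterion used in its proof is standard; see \cite{BDS} and the references there.

\begin{lemma}\label{l:ker}
There is $K$ such that, for all bounded $f\ge0$ and $s<t\le0$,
\begin{equation}\label{ker}
\int_s^te^{(t-\tau)L}\big[\omega(\tau,\cdot)\,e^{(\tau-s)L}f\big]\,d\tau\le Ke^{(t-s)L}f .
\end{equation}
Consequently, if $w$ is the bounded solution of $w_t=Lw-qw$ with $w(s,\cdot)=f$, where $|q|\le\ep\omega$ and $2K\ep\le1$, then
\begin{equation}\label{pert}
|w(t,\cdot)-e^{(t-s)L}f|\le2K\ep\,e^{(t-s)L}f .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ker}, the $n$th term of the iterated Duhamel series is at most $(K\ep)^ne^{(t-s)L}f$ in absolute value. This gives \eqref{pert}.

In \eqref{ker}, the part $e^{\alpha\tau}$ of $\omega$ contributes at most $1/\alpha$ to $K$. The kernel of $e^{tL}$ is
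\[
\exp\Big(\Big(r_i-\frac{c^2}{4d_i}\Big)t+\frac{c(z-x)}{2d_i}\Big)\,p_{xz}(d_it),
\]
where $p_{xz}$ is the heat kernel of $\partial^2-M\Phi$. Writing $*$ for convolution in time, it therefore suffices to prove
\begin{equation}\label{3G}
p_{xy}*p_{yz}\le C(1+|y|)\,p_{xz}\qquad(x,y,z\in\R).
\end{equation}

\emph{Step 1: a step potential.} We first prove \eqref{3G} for the heat kernel $p$ of $\partial^2-M1_{\{x<0\}}$. By continuity we may assume $xyz\ne0$. Put
\[
f_x(t)=\frac{|x|\,e^{-x^2/(4t)}}{2\sqrt\pi\,t^{3/2}}\,e^{-Mt1_{\{x<0\}}},\qquad G(t)=\frac{1-e^{-Mt}}{2M\sqrt\pi\,t^{3/2}} .
\]
The Laplace transform of $f_x$ at $\zeta>0$ is $e^{-x\sqrt\zeta}$ if $x>0$ and $e^{x\sqrt{\zeta+M}}$ if $x<0$. That of $G$ is $(\sqrt\zeta+\sqrt{\zeta+M})^{-1}$. Solving the resolvent equation on the two half-lines thus gives
\[
p_{xz}=D_{xz}+f_x*G*f_z,
\]
where $D$ is the heat kernel with a Dirichlet condition at $0$. We claim that
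\begin{equation}\label{four}
\begin{gathered}
D_{xy}*f_y\le3|y|f_x,\qquad D_{xy}*D_{yz}\le5|y|D_{xz},\\
G*G\le CG,\qquad f_y*f_y*G\le C(1+|y|)G .
\end{gathered}
\end{equation}
These bounds give \eqref{3G} when $p_{xy}*p_{yz}$ is expanded into four terms.

In the first line of \eqref{four}, the left sides vanish unless the points have the same sign. Negative points only add a common factor $e^{-Mt}$, so let $x,y,z>0$. For positive $\rho,\rho'$ we have $f_\rho*f_{\rho'}=f_{\rho+\rho'}$, and $f_\rho/\rho$ decreases in $\rho$. Also
\[
D_{xz}=\frac12\int_{|x-z|}^{x+z}f_\rho\,d\rho\ \ge\ xz\,\frac{f_{x+z}}{x+z}.
\]
Since $|x-y|+y\ge x$, we obtain
\[
D_{xy}*f_y=\frac12\int_{|x-y|}^{x+y}f_{\rho+y}\,d\rho\le\min\{x,y\}\frac{x+2y}xf_x\le3yf_x .
\]
Next, $D_{xy}*D_{yz}=\frac14\iint f_{\rho+\rho'}$, integrated over $[|x-y|,x+y]\times[|y-z|,y+z]$. On this rectangle $\rho+\rho'\ge|x-z|$. The part where $\rho+\rho'\le x+z$ contributes at most $yD_{xz}$. The rest contributes at most
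\[
\min\{x,y\}\min\{y,z\}(x+z+2y)\frac{f_{x+z}}{x+z}\le4yD_{xz}.
\]

For the second line of \eqref{four}, note that $G$ is comparable to $\min\{t^{-1/2},t^{-3/2}\}$, so that $\int_0^tG\le C\min\{t^{1/2},1\}$. The function $f_y*f_y=f_{2y}$ has integral at most $1$ and is bounded by $C\min\{t^{-1},|y|t^{-3/2}\}$. Splitting each convolution at $t/2$ gives both bounds.

\emph{Step 2: the front.} Keep $p$ and the constant $C$ of \eqref{3G} from Step 1. Let $\tilde p$ be the heat kernel of $\partial^2-M\Phi(\cdot-R)$, and put $V=M\Phi(\cdot-R)-M1_{\{x<0\}}$. The numbers $I_\pm=C\int(1+|y|)V_\pm\,dy$ are finite, and we fix $R$ so large that $I_-\le\frac12$. The Duhamel series for the perturbation $V_-$ gives $\tilde p\le2p$. By the Feynman-Kac formula, $\tilde p/p$ is the expectation of $\exp(-\int V)$ along the bridge of $p$. By Step 1, the expectation of $\int V_+$ is at most $I_+$. Jensen's inequality gives $\tilde p\ge e^{-I_+}p$. Hence $\tilde p$ satisfies \eqref{3G}, and so does its translate by $R$.
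\end{proof}

\section{Existence and classification of entire solutions}\label{s3}

In this section solutions are written in the variables $(t,\xi)$, and $b\ne1$. The system becomes
\begin{equation}\label{mov}
\partial_tu_i=L_iu_i-q_iu_i,\qquad q_1=u-\Phi+av,\quad q_2=r\big(b(u-\Phi)+v\big).
\end{equation}
For two solutions, the differences $D=u-\tilde u$ and $E=\tilde v-v$ satisfy
\begin{equation}\label{diff}
D_t=L_1D-(\tilde q_1+u)D+auE,\qquad E_t=L_2E-(\tilde q_2+rv)E+rbvD .
\end{equation}
The coupling coefficients involve only one of the two solutions. Hence a nonnegative solution can be compared with sub- and super-solutions whose components change sign.

Put $\beta=\min\{\frac14,\frac r2,\frac r2|1-b|\}$. Fix $R>0$ with $\Phi(-R)\ge\frac78$ and, if $b>1$, with $b\Phi(-R)>\frac{1+b}2$. We take $\alpha$ so small that
\[
4d_i\alpha^2+2c\alpha\le\beta/2,\qquad 8c\alpha\le\beta,\qquad\min\{\Phi,1-\Phi\}\le Ce^{-2\alpha|\xi|}.
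\]

\subsection{A priori estimates}

\begin{lemma}\label{l:left}
Let $\gamma\in\{\alpha,2\alpha\}$, $A\ge0$ and $-\infty\le s<T\le0$. Let $z$ be bounded on $(s,T]\times(-\infty,-R]$ and satisfy
\[
z_t\le d_iz_{\xi\xi}+cz_\xi-\beta z+A\omega_\gamma\quad\text{wherever }z>0 .
\]
Suppose that $z\le A\omega_\gamma$ at $\xi=-R$, and that $z(s,\cdot)\le0$ if $s$ is finite. Then $z\le2A\omega_\gamma/\beta$.
\end{lemma}

\begin{proof}
The function $2A\omega_\gamma/\beta$ is a super-solution. If $s=-\infty$, add $\|z\|_\infty e^{-\beta(t-s')}$ to it, compare from time $s'$, and let $s'\to-\infty$.
\end{proof}

\begin{lemma}\label{l:apriori}
If $\bu\in\W$, there is a nondecreasing function $\ep(t)$ with $\ep(-\infty)=0$ such that $|u-\Phi|+v+|q_1|+|q_2|\le\ep(t)\omega$ for $t\le0$.
\end{lemma}

\begin{proof}
The left side tends to $0$ uniformly as $t\to-\infty$. By taking a geometric mean, it suffices to show $|u-\Phi|+v\le C\omega_{2\alpha}$ for $t\le T$, with some $T<0$.

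Suppose that, in the original variables, the growth rate $r_i(1-u_i-a_iu_j)$ is at least $\beta$ on $[t,t+\theta]\times[x-\ell,x+\ell]$, where $d_i\pi^2/(4\ell^2)=\beta/2$. Then
\[
I(\tau)=\int_{-\ell}^\ell u_i(\tau,x+z)\cos\frac{\pi z}{2\ell}\,dz
\]
satisfies $I'\ge\beta I/2$ and $I\le2\ell$. Since $u_i$ is uniformly Lipschitz by parabolic estimates, $u_i(t,x)^2\le CI(t)$. Therefore
\begin{equation}\label{grow}
u_i(t,x)\le Ce^{-\beta\theta/4}.
\end{equation}

For suitable $T$ and $R'$, both growth rates are at least $\beta$ when $t\le T$ and $\xi\ge R'$. Use \eqref{grow} with $\theta=\min\{T-t,(\xi-R'-\ell)/c\}$; the bound is trivial if $\theta\le0$. This gives $u+v\le C\omega_{2\alpha}$ for $\xi\ge0$.

It remains to consider $\xi\le-R$, and we may decrease $T$. If $b<1$, the growth rate of $v$ is at least $\beta$ for all $\xi$ and $t\le T$, so \eqref{grow} gives $v\le Ce^{2\alpha t}$. If $b>1$, it is at most $-\beta$ for $\xi\le-R$, so Lemma \ref{l:left} gives $v\le C\omega_{2\alpha}$. Finally, $z=1-u$ solves $z_t=z_{\xi\xi}+cz_\xi-uz+auv$ with $u\ge\frac12$. Lemma \ref{l:left} gives $1-u\le C\omega_{2\alpha}$.
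\end{proof}

\subsection{Existence and uniqueness}
For $m\in\M$ define
\[
\eta(t)=\Big((1+\|m\|)\sum_i\int e^{g_it}\,dm_i\Big)^{1/2}.
\]
This function is nondecreasing, and $\eta(-\infty)=0$ because $g_i>0$ on $\Lambda_i$. By Lemma \ref{l:psi}, $h_i\le C\int e^{g_it}dm_i$ and $\min\{h_1,1-\Phi\}+h_2\le C(1+\|m\|)\omega^2$. Hence
\begin{equation}\label{h}
h_1+h_2\le C\eta(t)^2,\qquad\min\{h_1,1-\Phi\}+h_2\le C\eta(t)\omega\qquad(t\le0).
\end{equation}
In particular, every entire solution that satisfies \eqref{past} belongs to $\W$.

\begin{proposition}\label{p:ex}
There are $\eta_0,C>0$ with the following property. For each $m\in\M$ there is an entire solution such that, whenever $t\le0$ and $\eta(t)\le\eta_0$,
\begin{equation}\label{ex}
|u_i-H_i|\le C\eta(t)H_i,\qquad |u-\Phi|+v\le C\eta(t)\omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $s<T\le0$ with $\eta:=\eta(T)\le\eta_0$. Solve \eqref{mov} from time $s$ with $u=\min\{1,H_1\}$ and $v=H_2$. The constants below do not depend on $m,s,T$, and $\eta_0$ is chosen small in terms of them.

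Since $H_1\ge\Phi$, the function $H_1$ is a super-solution of the Fisher-KPP equation. So $u\le\min\{1,H_1\}$, and \eqref{h} gives $u-\Phi\le C\eta\omega$.

Suppose that $v\le2H_2$ on $[s,t_1]$, where $t_1\le T$. The function $z=\Phi-u$ satisfies
\[
z_t=L_1z-uz+auv,\qquad z(s,\cdot)\le0 .
\]
Where $z>0$ we have $u<\Phi$, and thus $z_t\le L_1z+C\eta\omega\Phi$. Since $L_1\Phi=0$, estimate \eqref{ker} gives $z\le C\eta\Phi$. Hence $u\ge\Phi/2$, and $z\le C\eta\omega$ for $\xi\ge-R$. For $\xi\le-R$ we have $1-\Phi-u\le-\frac14$, so Lemma \ref{l:left} gives $z\le C\eta\omega$ there too.

It follows that $|q_i|\le C\eta\omega$ on $[s,t_1]$. By \eqref{pert}, $|v-H_2|\le C\eta H_2\le H_2/2$ on this interval. Since $-q_2\le rb$, we also have $v\le\frac32e^{rb(t-t_1)}H_2$ for $t\ge t_1$. So the assumption $v\le2H_2$ extends by a fixed time step, and all these bounds hold on $[s,T]$.

Finally, $H_1/(1+C\eta^2)\le u\le H_1$ at time $s$, so \eqref{pert} gives $|u-H_1|\le C\eta H_1$. Let $s\to-\infty$ along a sequence and use parabolic estimates. The approximating solutions do not depend on $T$, so we may take $T=t$ in the bounds.
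\end{proof}

\begin{proposition}\label{p:cmp}
Let $\bu,\tilde\bu$ satisfy \eqref{past} for $m,\tilde m\in\M$, and put
\[
\varrho=\|(m_1-\tilde m_1)_+\|+\|(\tilde m_2-m_2)_+\|.
\]
There is $T\le0$ such that $(u-\tilde u)_++(\tilde v-v)_+\le C\varrho\,\omega$ for $t\le T$. The constant $C$ depends on the solutions only through a bound for $\|m\|$.
\end{proposition}

\begin{proof}
By Lemma \ref{l:apriori} we may choose $T$ so that, for $t\le T$,
\begin{equation}\label{T}
2K|\tilde q_i|\le\omega,\qquad u_i\le2H_i,\qquad u,\tilde u\ge\tfrac34\ \text{ on }\xi\le-R .
\end{equation}
Let $A$ and $B$ be the suprema of $D_+/\omega$ and $E_+/\omega$ over $t\le T$. They are finite by the same lemma.

Let $h_1^\sharp,h_2^\sharp$ be formed like $h_1,h_2$ from the two measures in $\varrho$. By \eqref{past}, at time $s\to-\infty$,
\[
D\le h_1^\sharp+o(1)(H_1+\tilde H_1),\qquad E\le h_2^\sharp+o(1)(H_2+\tilde H_2).
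\]
Regard $auE$ and $rbvD$ in \eqref{diff} as sources. The two scalar evolution operators are positive, and by \eqref{pert} they are bounded by $2e^{(t-s)L_i}$. Apply Duhamel's formula and \eqref{ker}, and let $s\to-\infty$. The result is
\[
D\le2h_1^\sharp+4aKBH_1,\qquad E\le2h_2^\sharp+4rbKAH_2 .
\]
By \eqref{mode} and \eqref{h}, the second inequality gives $B\le C\varrho+C\eta(T)A$. The first gives $D\le C(\varrho+B)\omega$ for $\xi\ge-R$. For $\xi\le-R$, the coefficient of $D$ in \eqref{diff} is $1-u-\tilde u-a\tilde v\le-\frac12$. So Lemma \ref{l:left} gives $A\le C(\varrho+B)$. These constants do not depend on $T$. Once $C^2\eta(T)\le\frac12$, the two inequalities bound $A+B$ by a multiple of $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{p:ex} gives existence. Proposition \ref{p:cmp} with $\varrho=0$, followed by comparison for $t\ge T$, gives uniqueness and (ii). Uniqueness implies (i). By \eqref{past},
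\[
H_i(t,\cdot)=\lim_{s\to-\infty}e^{(t-s)L_i}u_i(s,\cdot),
\]
so Lemma \ref{l:rep} shows that the map is injective.

To prove that it is onto, let $\bu\in\W$ and put $H_i^s=e^{(t-s)L_i}u_i(s,\cdot)$. Lemma \ref{l:apriori} and \eqref{pert} give
\[
|u_i-H_i^s|\le2K\ep(t)H_i^s\qquad(s\le t\le T),
\]
where $4K\ep(T)\le1$. In particular $H_i^s\le2$. Along a sequence $s\to-\infty$, $H_i^s$ converges locally uniformly to a bounded nonnegative solution $H_i$ of $H_t=L_iH$ that satisfies the same inequality. Let $\bar m_i$ be its measure from Lemma \ref{l:rep}. Then
\[
\bar m_i(\{g_i=0\})=\lim_{t\to-\infty}H_i(t,0)=\lim_{t\to-\infty}u_i(t,0),
\]
which is $\Phi(0)$ for $i=1$ and $0$ for $i=2$. Thus \eqref{past} holds with $m_i=\bar m_i|_{\Lambda_i}$.

By uniqueness, every $\bu^m$ satisfies \eqref{ex}. For fixed $T$, the number $\eta(T)$ is continuous in $m$. So a single $T$ meets \eqref{T} and the smallness condition on $\eta(T)$ in a whole neighborhood of a given $m$. Proposition \ref{p:cmp}, used in both directions, gives (iii) for $t\le T$. Gronwall's inequality extends it to later times.
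\end{proof}

\subsection{Decay rates at $x=\pm\infty$}

\begin{proposition}\label{p:tail}
Let $\bu=\bu^m$ with $m_2\ne0$, and fix $t$. Then $u,v>0$, $\inf_{\xi\le0}u>0$, and
\[
\lim_{\xi\to\infty}\frac{\log u_i}\xi=-\lambda_i,\qquad\lim_{\xi\to-\infty}\frac{\log v}\xi=\lambda_- .
\]
If $\lambda_1,\lambda_2>0$, then also $u_i/H_i\to1$ as $\xi\to\infty$.
\end{proposition}

\begin{proof}
Since $q_i$ is bounded, \eqref{past} gives $C^{-1}H_i\le u_i\le CH_i$ up to any given time. The first assertions follow from \eqref{psi}, because $\delta_2$ is decreasing.

Let $\lambda_1,\lambda_2>0$ and $T<t$. On $[T,t]\times\R$ we have $|q_i|u_i\le Ce^{-\nu\xi}$ for some $\nu>\lambda_i$. By Duhamel's formula,
\[
u_i(t,\cdot)-e^{(t-T)L_i}u_i(T,\cdot)=O(e^{-\nu\xi})=o(H_i)\quad\text{as }\xi\to\infty .
\]
By \eqref{past}, $e^{(t-T)L_i}u_i(T,\cdot)/H_i(t,\cdot)\to1$ uniformly as $T\to-\infty$.
\end{proof}

\section{Asymptotic behavior at $t=+\infty$}\label{s4}

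We return to the variables $(t,x)$. To treat both directions at once, consider a solution with values in $(0,1]^2$ that satisfies the following condition.
\begin{itemize}
\item[(H)] At each time $t\ge0$, $x^{-1}\log u_i\to-\lambda_i\in(-\infty,0]$ as $x\to\infty$; and $\lambda_i\le\sqrt{r_i/d_i}$ unless $\lambda_j=0$.
\end{itemize}
Define $\sigma_i$ and $c_i$ from these rates as in the introduction. By Proposition \ref{p:tail}, (H) holds for $\bu^m(t,x)$. It also holds for $\bu^m(t,-x)$, with rates $(0,\lambda_-)$; if $b<1$, the speed $c_2$ of this reflected solution is $c_-$.

Comparison with the linear equation gives
\begin{equation}\label{up}
u_i\le C_\nu e^{-\nu x+(d_i\nu^2+r_i)t}\qquad(t\ge0,\ 0<\nu<\lambda_i).
\end{equation}
So $u_i\to0$ exponentially in $t$ on $x\ge\rho t$ whenever $\rho>\sigma_i$. This proves the first assertion of Theorem \ref{T2}.

We say that $u_i$ \emph{persists} on $J$ if, for $x/t$ in any compact subset of $J$ and $t$ large, it is bounded below by a positive constant. Let $J$ be open in $[-\infty,\infty]$ and let $u_i$ persist on $J$. Limits of translates of $\bu$ within this zone are entire solutions with $\inf u_i>0$. Comparing them with kinetic solutions started at time $-n$, and letting $n\to\infty$, we obtain two facts.
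\begin{itemize}
\item[(P1)] If $u_j\to0$ locally uniformly on $J$, then $\be_i$ occupies $J$.
\item[(P2)] If $a_i<1$ and $a_j\ne1$, then $\liminf u_i\ge k_i$ and $\limsup u_j\le k_j$, locally uniformly on $J$.
\end{itemize}

\subsection{Growth along segments}

\begin{lemma}\label{l:seg}
Let $\ep,\Gamma>0$ and let $\ell$ be large in terms of $\ep$. There is $\kappa>0$ with the following property. Suppose that a segment of velocity $\gamma\in[-\Gamma,\Gamma]$ runs from $(t_0,x_0)$ to $(t_1,x_1)$, and that $u_j\le\mu$ within spatial distance $2\ell$ of it. Then, with $\theta=r_i(1-a_i\mu)-\gamma^2/(4d_i)-\ep$,
\[
\min_{|z|\le\ell}u_i(t_1,x_1+z)\ge\kappa\min\{1,Ae^{\theta(t_1-t_0)}\},\qquad A=\min_{|z|\le2\ell}u_i(t_0,x_0+z).
\]
\end{lemma}

\begin{proof}
Put $z=x-x_0-\gamma(t-t_0)$. If $d_i\pi^2/(16\ell^2)\le\ep/2$ and $\kappa'$ is small, then
\[
\kappa'\min\{1,Ae^{\theta(t-t_0)}\}\,e^{-\gamma z/(2d_i)}\cos\frac{\pi z}{4\ell}
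\]
is a sub-solution of $w_t=d_iw_{xx}+r_iw(1-a_i\mu-w)$ on $|z|\le2\ell$, and it lies below $u_i$ at $t=t_0$.
\end{proof}

The lemma can be applied to finitely many consecutive segments, halving $\ell$ at each step. Let $\rho>\sigma_j$ and $0\le\gamma\le\rho$. The segment of velocity $\gamma$ that ends at $(t,\rho t)$ lies ahead of the ray of speed $\rho$. So $u_j$ is as small as we like near it after a fixed time $t_0$. By (H), for every $\ep>0$,
\begin{equation}\label{low}
u_i\ge\kappa\min\Big\{1,\exp\Big[\Big(r_i-\frac{\gamma^2}{4d_i}-\lambda_i(\rho-\gamma)-\ep\Big)t\Big]\Big\}
\end{equation}
within any fixed distance of $x=\rho t$, for large $t$ and locally uniformly in $(\rho,\gamma)$.

\begin{lemma}\label{l:fast}
Under \textup{(H)}, $\be_i$ occupies $(\sigma_j,\sigma_i)$.
\end{lemma}

\begin{proof}
Let $\sigma_j<\rho<\sigma_i$. Then $\lambda_j>0$, so $\lambda_i\le\sqrt{r_i/d_i}$. Take $\gamma=\min\{\rho,2d_i\lambda_i\}$ in \eqref{low}. Apart from $\ep$, the rate is $d_i\lambda_i^2-\rho\lambda_i+r_i$ if $\rho\ge2d_i\lambda_i$, and $r_i-\rho^2/(4d_i)$ otherwise. It is positive in both cases. So $u_i$ persists, and (P1) applies.
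\end{proof}

\subsection{Monostable cases}

The upper bound below follows the plan of \cite{LLL1}: estimate the slower species along a ray, and compare with a traveling wave behind that ray.

\begin{proposition}\label{p:mono}
Assume \textup{(H)}, $a_i<1$ and $a_j\ne1$. Then $u_i$ persists on $(-c_i^*,c_i)$. If $\sigma_i<\sigma_j$, then $\be_j$ occupies $(c_i,\sigma_j)$.
\end{proposition}

\begin{proof}
\emph{Step 1: persistence.} By (W1) and comparison, $u_i$ persists on $(-c_i^*,c_i^*)$. If $u_i$ stays bounded below near a ray $x=\rho t$ with $\rho>0$, then Lemma \ref{l:seg} with $\gamma=0$ and $\mu=1$ gives persistence on $(0,\rho)$. Together with Lemma \ref{l:fast}, this settles the case $\sigma_i>\sigma_j$.

Let $\sigma_i\le\sigma_j$, and write $\hat\lambda=\hat\lambda_i$ and $\hat c=\Sigma_i(\hat\lambda,1-a_i)$. If $\sigma_j<\infty$, then $\hat\lambda$ is the smaller root of
\begin{equation}\label{root}
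d_i\hat\lambda^2-\sigma_j\hat\lambda+r_i(1-a_i)=d_i\lambda_i^2-\sigma_j\lambda_i+r_i=-\lambda_i(\sigma_j-\sigma_i).
\end{equation}
Hence $0<\hat\lambda<\lambda_i$ and $\hat c\le\sigma_i$, with $\hat c=\sigma_i$ if $\sigma_i=\sigma_j$. The last two facts are clear when $\sigma_j=\infty$. So in all cases $c_i=\max\{c_i^*,\hat c\}\le\sigma_i$. We may assume $\hat c>c_i^*$. Then $\hat c=d_i\hat\lambda+r_i(1-a_i)/\hat\lambda>2d_i\hat\lambda$. Fix $\rho\in(2d_i\hat\lambda,\hat c)$, so that
\[
\theta_0:=d_i\hat\lambda^2-\rho\hat\lambda+r_i(1-a_i)>0 .
\]

If $\sigma_j=\infty$, apply Lemma \ref{l:seg} with $\mu=1$ to the segment of velocity $2d_i\hat\lambda$ from time $0$ to $(t,\rho t)$. By (H), $u_i\ge\kappa\min\{1,e^{\theta_0t/2}\}=\kappa$ near its endpoint.

If $\sigma_j<\infty$, replace $\sigma_j$ in \eqref{root} by a slightly larger $\sigma'$, and change $\hat\lambda$ and $\theta_0$ accordingly. The inequalities $2d_i\hat\lambda<\rho<\sigma'$ and $\theta_0>0$ remain true. The segment of velocity $2d_i\hat\lambda$ ending at $(t,\rho t)$ meets the ray of speed $\sigma'$ at a time $t'$ that is a fixed fraction of $t$. At that point use \eqref{low} with $\gamma=2d_i\lambda_i$. After it use Lemma \ref{l:seg} with $\mu=1$. By \eqref{root}, the first exponent is negative, and up to $O(\ep t)$ the two exponents add up to
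\[
\big(d_i\hat\lambda^2-\sigma'\hat\lambda+r_i(1-a_i)\big)t'+\big(r_i(1-a_i)-d_i\hat\lambda^2\big)(t-t')=\theta_0t .
\]
Again $u_i$ is bounded below near $x=\rho t$. This proves the first assertion.

\emph{Step 2: a bound along a ray.} Let $\sigma_i<\sigma_j$ and $c'\in(c_i,\sigma_j)$. Choose $\nu\in(0,\hat\lambda_i)$ with
\begin{equation}\label{nu}
d_i\nu^2-c'\nu+r_i(1-a_i)<0 .
\end{equation}
For all $\rho<\sigma_j$ close enough to $\sigma_j$ we have $d_i\lambda_i^2-\rho\lambda_i+r_i<-\nu(\rho-c')$. If $\sigma_j=\infty$, this holds because $\nu<\lambda_i$. Otherwise it holds at $\rho=\sigma_j$ by \eqref{root} and \eqref{nu}, since $d_i\nu^2-\sigma_j\nu$ decreases on $[0,\hat\lambda_i]$. Fix such a $\rho>\max\{c',\sigma_i\}$. By \eqref{up} and Lemma \ref{l:fast},
\begin{equation}\label{ray}
u_i(t,\rho t)=o\big(e^{-\nu(\rho-c')t}\big),\qquad u_j(t,\rho t)\to1 .
\end{equation}

\emph{Step 3: a barrier.} Take the wave from (W1). With $z=x-c't-h$ and $\chi(z)=(1+e^{\nu z})^{-1}$, put
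\[
w_i=(1+\ep)\varphi_i(z)+\ep^2\chi(z),\qquad w_j=\varphi_j(z)-\ep k_i .
\]
Write $n_i=1-\varphi_i-a_i\varphi_j$ and $\mathcal R_i=\partial_tw_i-d_i\partial_{xx}w_i-r_iw_i(1-w_i-a_iw_j)$, and define $n_j,\mathcal R_j$ symmetrically. The wave equations give
\begin{align*}
\mathcal R_i&\ge(1+\ep)\big[(c'-c_i^*)|\varphi_i'|+\ep r_i\varphi_i(\varphi_i-a_ik_i)\big]-\ep^2\big[d_i\chi''+c'\chi'+r_i(n_i+\ep)\chi\big],\\
\mathcal R_j&=-(c'-c_i^*)\varphi_j'+\ep r_j\big[k_in_j-\varphi_j(k_i-a_j\varphi_i)\big]+O(\ep^2).
\end{align*}
We check that $\mathcal R_i\ge0\ge\mathcal R_j$ for small $\ep$.

The positive function $\zeta=-\varphi_i'/\varphi_i$ solves $d_i\zeta'=d_i\zeta^2-c_i^*\zeta+r_in_i$, and $n_i(\infty)=1-a_i>0$. So $\zeta$ is bounded away from $0$ near $+\infty$. There the first bracket in $\mathcal R_i$ is nonnegative, and the second is negative by \eqref{nu}. Near $-\infty$ the first bracket is at least a positive multiple of $\ep$, because $\varphi_i\to k_i>a_ik_i$.

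The bracket in $\mathcal R_j$ tends to $-k_i$ at $+\infty$. At $-\infty$ it tends to $1-a_j$ if $a_j>1$, and to $-k_ik_j(1-a_j)$ if $a_j<1$. All these limits are negative. On the remaining compact interval, the terms containing $c'-c_i^*$ dominate in both residuals.

\emph{Step 4: comparison.} We work in the sector $t\ge t_0$, $0\le x\le\rho t$. For large $t_0$ we have there
\[
u_i\le(1+\ep/2)k_i,\qquad u_j\ge k_j-\ep k_i/2 .
\]
This is trivial if $a_j>1$. If $a_j<1$, it follows from Step 1 and (P2), both applied to $u_j$. So for large $h\ge0$, the inequalities $u_i\le w_i$ and $u_j\ge w_j$ hold on $x=0$ and on $t=t_0$. By \eqref{ray} they hold on $x=\rho t$ for all $h\ge0$, provided $t_0$ is large. Hence they hold in the sector. On the zone $(c',\rho)$ this gives $u_i\to0$ and $\liminf u_j\ge1-\ep k_i$. Let $\ep\to0$, $\rho\to\sigma_j$ and $c'\to c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} for cases (1), (3) and (4)]
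Apply Proposition \ref{p:mono} to $\bu^m$ and to its reflection. If $b<1$, then $v$ persists on $(-c_-,c_2)$, and $\be_1$ occupies $(-\infty,-c_-)$ and $(c_2,\sigma_1)$. If $a<1$, then $u$ persists on $(-\infty,c_1)$, and $\be_2$ occupies $(c_1,\sigma_2)$.

The endpoint $-\infty$ can be included. Recall that $u$ is bounded below on left half-lines at each fixed time, and use Lemma \ref{l:seg} with $\gamma=0$. If $a<1$, it shows that $u$ persists on $[-\infty,0]$. If $b<1$ and $c_-<\infty$, then $v\to0$ on $[-\infty,-\Sigma_2(\lambda_-,1))$ by \eqref{up}. So $u$ persists there, and (P1) applies.

Finally, (P2) identifies the limit in the zones of persistence. In case (1) it is used for both species.
\end{proof}

\subsection{Bistable case}

We use the barriers of Fife and McLeod \cite{FM}, as in \cite{Ca,PWZ}, and the squeezing argument of Chen \cite{Ch}.

\begin{proof}[Proof of Theorem \ref{T2} for case (2)]
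\emph{Step 1: convergence on a ray.} If $\sigma_j<\rho<\sigma_i$, then
\begin{equation}\label{expray}
|\bu(t,\rho t)-\be_i|\le Ce^{-\gamma t}
\end{equation}
for small $\gamma>0$. To see this, take $\sigma_j<\rho_-<\rho<\rho_+<\sigma_i$. For large $t$ and $\rho_-t\le x\le\rho_+t$, we have $u_j\le Ce^{-\gamma t}$ by \eqref{up} and $u_i\ge\frac12$ by Lemma \ref{l:fast}. So $z=1-u_i$ satisfies $z_t\le d_iz_{xx}-\frac{r_i}2z+Ce^{-\gamma t}$. It is therefore bounded by a multiple of the super-solution $e^{-\gamma t}+e^{-\gamma(x-\rho_-t)}+e^{\gamma(x-\rho_+t)}$. Decreasing $\gamma$ gives \eqref{expray}.

\emph{Step 2: barriers.} Choose a smooth $\bp=(p_1,-p_2)$ with $p_1,p_2\ge1$, equal to $(2a,-1)$ for $z\le-1$ and to $(1,-2b)$ for $z\ge1$. Let $F$ be the reaction term. Both $F'(\be_1)\bp(-\infty)$ and $F'(\be_2)\bp(\infty)$ have a negative first and a positive second component. Put $\epsilon(t)=\ep e^{-\gamma(t-t_0)}$ and
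\[
\bU^\pm=\bU(z)\pm\epsilon(t)\bp(z),\qquad z=x-C_{uv}t-h\mp K_0(\ep-\epsilon(t)).
\]
The residual of $\bU^\pm$ in \eqref{LV} is
\[
\pm\epsilon(t)\big[-K_0\gamma\bU'-\gamma\bp-C_{uv}\bp'-\mathrm{diag}(1,d)\bp''-F'(\bU)\bp+O((K_0+1)\ep)\big].
\]
For small $\gamma$, the term $-F'(\bU)\bp$ controls the errors when $|z|$ is large. For large $K_0$, the first term controls them on the remaining compact set. Thus there is $\ep_0$ such that, for $\ep\le\ep_0$ and $t\ge t_0$, $\bU^+$ is a super-solution and $\bU^-$ a sub-solution for $\le_K$.

Since $\bu\in\W$, at a very negative time $t_0$ the solution is within $\ep_0$ of $\be_1$ near $x=-\infty$. Hence $\bU^-\le_K\bu$ on the whole line if $\ep=\ep_0$ and $h$ is very negative. So, for some $h_-$,
\begin{equation}\label{below}
\bU(x-C_{uv}t-h_-)\le_K\bu+o(1)\quad\text{uniformly as }t\to\infty .
\end{equation}
In particular $\be_1$ occupies $[-\infty,C_{uv})$, and $C_{uv}\le\sigma_1$.

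If $\sigma_2<\rho<\sigma_1$, compare $\bu$ with $\bU^-(t,-x)$ on $x\le\rho t$. By \eqref{expray} they are ordered on the ray when $t_0$ is large. They are ordered at $t=t_0$ when $h$ is very negative. Hence $\be_1$ occupies $(-C_{uv},\sigma_1)$.

\emph{Step 3: squeezing.} Let $\sigma_1<\rho<\sigma_2$. By \eqref{expray} we can compare $\bu$ with $\bU^+$ on $x\le\rho t$ whenever $Ce^{-\gamma t_0}\le\ep$. So for large $h$,
\begin{equation}\label{above}
\bu\le_K\bU(x-C_{uv}t-h)+o(1)\quad\text{uniformly on }x\le\rho t .
\end{equation}
Let $h^*\ge h_-$ be the infimum of such $h$. Then \eqref{above} holds for $h^*$ as well.

Let $\bu_\infty$ be a locally uniform limit of $\bu(t_n+t,C_{uv}(t_n+t)+h^*+z)$ with $t_n\to\infty$. Then $\bu_\infty(t,z)\le_K\bU(z)$. Suppose that $\bu_\infty(0,\cdot)\ne\bU$. By the strong maximum principle, both inequalities are strict at $t=1$. Choose $R$ with $|\bU'|\le1/(4K_0)$ for $|z|\ge R-1$. For small $\theta>0$ we have
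\[
\bu_\infty(1,z)\le_K\bU(z+\theta)\quad(|z|\le R),\qquad |\bU(z)-\bU(z+\theta)|\le\frac\theta{4K_0}\quad(|z|\ge R).
\]
For large $n$, the barrier $\bU^+$ with $t_0=t_n+1$, $h=h^*-\theta$ and $\ep=\theta/(2K_0)$ therefore lies above $\bu$. This gives \eqref{above} with $h=h^*-\theta/2$, a contradiction.

Hence $\bu(t,C_{uv}t+h^*+z)\to\bU(z)$ locally uniformly. By \eqref{below} and \eqref{above}, the convergence is uniform on $x\le\rho t$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s5}

For the scalar equation, results of this kind go back to Uchiyama \cite{Uc} and Bramson \cite{Br}. Write $\lambda=\lambda_i$, $\sigma=\sigma_i$, $N(t,x)=H_i(t,x-ct)$ and $\mathcal L=\partial_t-d_i\partial_{xx}-r_i$. Since $c\le\sigma_j<\sigma<\infty$, we have $0<\lambda<\sqrt{r_i/d_i}$.

\emph{Step 1: the linear solution.} Let $\bar m_i$ be the measure of $H_i$ from Lemma \ref{l:rep}. Since $g_i$ is decreasing, \eqref{psi} shows that the probability measure proportional to $e^{g_i(\nu)t}\psi_{i,\nu}(\xi)\,\bar m_i(d\nu)$ concentrates at $\nu=\lambda$ as $\xi\to\infty$, uniformly in $t\ge0$. Hence, as $t\to\infty$,
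\begin{equation}\label{N}
N_x/N\to-\lambda,\qquad N_t/N\to\lambda\sigma\qquad\text{uniformly on }x\ge\rho t .
\end{equation}
Also $t^{-1}\log N(t,\rho't)\to\lambda(\sigma-\rho')$ for $\rho'\ge\rho$. So for large $t$, $X(t)$ is well defined and continuous, and $X(t)/t\to\sigma$. Moreover $N(t+\tau,X(t)+x)\to e^{-\lambda(x-\sigma\tau)}$ locally uniformly.

\emph{Step 2: the interaction is negligible.} Fix $\gamma>0$ so small that $\lambda+\gamma<\sqrt{r_i/d_i}$ and $u_j+\Phi(x-ct)\le Ce^{-\gamma(x-\rho t)}$ for $t\ge0$. The bound \eqref{up} holds for $N$ as well as for $u_i$. Take $\nu<\lambda$ so close to $\lambda$ that $\nu'=\nu+\gamma>\lambda$ and $d_i\nu^2+r_i+\gamma\rho<\nu'\sigma$. Note that $d_i\nu'^2+r_i<\nu'\sigma$. If $\sigma'<\sigma$ is close to $\sigma$, then $\E=e^{-\nu'(x-\sigma't)}$ satisfies
\[
\mathcal L\E\ge C^{-1}\E,\qquad (u_j+\Phi)(u_i+N)\le C\E\qquad(t\ge0).
\]
In particular $-C\E\le\mathcal LN\le0$. Proposition \ref{p:tail} and comparison give, for every $\ep>0$,
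\begin{equation}\label{N+}
u_i\le(1+\ep)N+C_\ep\E\qquad(t\ge0).
\end{equation}

Fix a small $\theta\in(0,1)$ with $(1+\theta)d_i\lambda^2<r_i$. Since $u_i\le1$, \eqref{N+} gives $\mathcal Lu_i\ge-C(N^{1+\theta}+\E)$. By \eqref{N}, for $x\ge\rho t$ and $t\ge t_0$ with $t_0$ large,
\[
\mathcal L(N^{1+\theta})=\big[\theta r_i-\theta(1+\theta)d_i(N_x/N)^2-(1+\theta)r_ib_i\Phi\big]N^{1+\theta}\ge C^{-1}N^{1+\theta},
\]
and $N\ge1$ on $x=\rho t$. Use Proposition \ref{p:tail} at time $t_0$ and compare in this region. We obtain
\begin{equation}\label{N-}
u_i\ge(1-\ep)N-CN^{1+\theta}-C_\ep\E,
\end{equation}
with $C$ independent of $\ep$.

\emph{Step 3: the limit.} Let $w$ be a limit of $u_i(t_n+\tau,X(t_n)+x)$ with $t_n\to\infty$. It solves the scalar Fisher-KPP equation. Put $z=x-\sigma\tau$ and $\lambda'=(1+\theta)\lambda$. By \eqref{N+} and \eqref{N-}, $|w-e^{-\lambda z}|\le Ce^{-\lambda'z}$. For small $\theta$, the front $\Psi(z)$ satisfies the same estimate. So $|w-\Psi|\le Ce^{-\lambda'z}$ on $\R^2$.

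The function $|w-\Psi|$ is a sub-solution for $\mathcal L$. Comparison from time $\tau-n$ improves the last bound by the factor $e^{-(\lambda'\sigma-d_i\lambda'^2-r_i)n}$, which tends to $0$. Hence $w=\Psi(z)$. This proves the convergence for bounded $x-X(t)$, and \eqref{N} and \eqref{N+} extend it to all $x\ge X(t)$.

If $\rho t\le x\le X(t)$ and $t$ is large, then $x=X(t')$ for some large $t'\le t$. Lemma \ref{l:seg} with zero velocity bounds $u_i(t,x)$ below by a positive constant. As $\rho>\sigma_j$ is arbitrary, the argument for (P1) gives $u_i\to1$ when $x\ge\rho t$, $t\to\infty$ and $X(t)-x\to\infty$. Since $u_j\to0$ on $x\ge\rho t$, the proof is complete. \qed

\section{Proof of Theorem \ref{T4}}\label{s6}

(i) If $b=1<a$, positive kinetic solutions $(U,V)$ satisfy $(r^{-1}\log V-\log U)'=(a-1)V$. So $V^{1/r}/U$ increases. As $U+V$ is bounded away from $0$, so is $V$. It follows that $U\to0$ and $V\to1$. Hence for each $n$ there are $T_n,\ell_n>0$ with the following property: if $u\le1$, and $v\ge2^{-n-2}$ on an interval of length $\ell_n$, then $\|v\|_\infty>\frac12$ after time $T_n$. This follows by comparison, since the solution with data $(1,2^{-n-2}1_{[-\ell,\ell]})$ converges locally to a kinetic solution as $\ell\to\infty$.

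Here $\Lambda_2=[0,\lambda_*)$ with $g_2(\lambda_*)=\delta_2(\lambda_*)=0$. Choose $\nu_n\in\Lambda_2$ with
\[
(n+T_n)g_2(\nu_n)+\ell_n\delta_2(\nu_n)\le\log2 .
\]
Let $m_1=0$, and let $m_2$ be the sum of the masses $2^{-n}$ at the points $\nu_n$. By \eqref{psi}, $H_2(-n-T_n,\cdot)\ge2^{-n-1}$ on $[-\ell_n,0]$. A solution satisfying \eqref{past} would thus have $\|v(-n,\cdot)\|_\infty>\frac12$ for all large $n$. This contradicts \eqref{past}, because $\|H_2(t,\cdot)\|_\infty\to0$ as $t\to-\infty$.

(ii) Let $\sigma>|C_{uv}|$ be so large that, for $i=1,2$, the smaller root $\nu_i$ of $d_i\nu^2-\sigma\nu+r_i=0$ lies in the interior of $\Lambda_i$. The set $Y$ of all $m\in\M$ with $m_i([0,\nu_i])=0$ for $i=1,2$ is a complete metric space. Let $J_n$ be compact intervals increasing to $(|C_{uv}|,\sigma)$, and put
\[
O_{i,n}=\Big\{m\in Y:\ m_i\big((\nu_i,\nu_i+\tfrac1n)\big)>0,\ \text{and }\sup_{\rho\in J_n}|\bu^m(t,\rho t)-\be_i|<\tfrac1n\text{ for some }t>n\Big\}.
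\]
These sets are open by Theorem \ref{T1}(iii).

They are also dense. Given $m\in Y$, remove the mass of $m_j$ in a short interval to the right of $\nu_j$, and add a small atom farther to the right. Then $m_j\ne0$ and $\sigma_j<\sigma$. Next add to $m_i$ a small atom in $(\nu_i,\nu_i+\frac1n)$, so close to $\nu_i$ that $\sigma_i>\max\{\sigma_j,\max J_n\}$. These changes can be made arbitrarily small in total variation. By Theorem \ref{T2}(2), $\be_i$ occupies $(|C_{uv}|,\sigma_i)$ for the new pair, which therefore lies in $O_{i,n}$.

By Baire's theorem the sets $O_{i,n}$ have a common point, and any such point has the required properties. \qed

\end{document}
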